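\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\title{A short proof of stability for a magnetic Schr\"odinger operator
on a Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Andersson and Tzou showed that the electric potential and the magnetic field
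on a compact Riemann surface with boundary depend on the Cauchy data with a
$\log\log$ modulus of continuity. We give a short proof under the same
hypotheses, in which a Gaussian average over a complex frequency replaces
stationary phase. It yields a single logarithm and the supremum norm, and it
also controls the holonomy.
\end{abstract}

\section{Introduction}

Throughout, $(M,g)$ is a compact connected Riemann surface with non-empty
smooth boundary. A real 1-form $X$ defines the connection
$\nabla^X=\dd+\ii X$ on $M\times\C$. Together with a complex function $q$ it
defines the \emph{magnetic Schr\"odinger operator}
\[
L_{X,q}=(\nabla^X)^*\nabla^X+q .
\]
Given two such operators $L_j=L_{X_j,q_j}$, and writing $\nu$ for the outer
unit normal, we form their \emph{Cauchy data spaces}
\[
\cC_j=\{(u,\nabla^{X_j}_\nu u)|_{\del M};\ u\in H^1(M),\ L_ju=0\}
\subset H^{1/2}(\del M)\times H^{-1/2}(\del M).
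\]
These are compared by the distance used in \cite{AT},
\begin{equation}\label{distance}
d(\cC_1,\cC_2)=\max_{\{j,k\}=\{1,2\}}\
\sup_{\substack{(\phi,\psi)\in\cC_j\\ \phi\neq0}}\
\inf_{(\phi',\psi')\in\cC_k}
\frac{\|\phi-\phi'\|_{H^{1/2}}+\|\psi-\psi'\|_{H^{-1/2}}}{\|\phi\|_{H^{1/2}}}.
\end{equation}
Zero is allowed to be a Dirichlet eigenvalue. We prove:

\begin{thm}\label{main}
Let $p>2$, and put $\gamma=\min\{1-2/p,1/3\}$ and $\alpha=\gamma^2/64$. Let
the complex functions $q_j$ and the real 1-forms $X_j$ satisfy
\begin{equation}\label{apriori}
\|q_j\|_{W^{1,p}}\leq K,\qquad\|X_j\|_{W^{2,p}}\leq K,\qquad j=1,2.
\end{equation}
There are $C,\eps_0>0$, depending only on $(M,g)$, $K$ and $p$, such that
$d(\cC_1,\cC_2)<\eps_0$ implies
\begin{equation}\label{mainest}
\|q_1-q_2\|_{L^\infty}+\|\dd(X_1-X_2)\|_{L^\infty}
\leq C\,|\log d(\cC_1,\cC_2)|^{-\alpha}.
\end{equation}
\end{thm}

Since $M$ has finite area and $\log t\leq t$, this contains the main theorem
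of Andersson and Tzou:

\begin{cor}[{\cite[Theorem 1.1]{AT}}]
Under the same hypotheses,
\[
\|q_1-q_2\|_{L^2}+\|\dd(X_1-X_2)\|_{L^2}
\leq C\Big(\log\log\frac1{d(\cC_1,\cC_2)}\Big)^{-\alpha}.
\]
\end{cor}

The underlying uniqueness theorem is due to Guillarmou and Tzou \cite{GT},
and was extended to systems in \cite{AGTU}. We keep the framework of
\cite{GT,AGTU,AT}: integrating factors turn $L_ju=0$ into a first order
system, the two factors are matched on $\del M$, and the system is tested with
solutions of the type introduced by Bukhgeim \cite{Bu}. The only earlier proof
of the stability estimate that we know is the one in \cite{AT}. Ours is simpler
in three respects.

First, there is no stationary phase. We use the phases
$\lambda(z-z(x_0))^2/2$, where $z$ is a holomorphic immersion, and average over
$\lambda\in\C$ against a Gaussian. This turns the oscillating exponential into
a positive approximate identity (Lemma \ref{average}). The argument is uniform
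in $x_0\in M$, so the exceptional set of \cite{AT} and the parameter measuring
its size disappear. The same lemma, applied on $\del M$, controls the
tangential part of $X_1-X_2$, so no separate boundary determination theorem
such as \cite{BS} is needed.

Second, the Cauchy data of the first order systems are never compared. We work
with one boundary integral (Lemma \ref{green}), in which the growing
exponentials cancel pointwise. The error made in matching the integrating
factors enters only after this cancellation. In \cite{AT} it is multiplied by
an exponential, which is the source of the second logarithm.

Third, the auxiliary objects are given by formulas on $M$ itself. All remainder
estimates come from one integration by parts, without extension operators or
local parametrices, and the matching uses a single test function. Apart from
textbook facts, the proof relies only on the theorem of Gunning and Narasimhan
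\cite{GN} that provides $z$.

When $M$ is not simply connected, the field $\dd X$ does not determine the
gauge class of $X$, and one also needs the holonomy. A few more lines give the
single-logarithm form of \cite[Theorem 1.3]{AT}:

\begin{thm}\label{holonomy}
Under the hypotheses of Theorem \ref{main}, every closed piecewise $C^1$ curve
$\Gamma$ in $M$, of length $|\Gamma|$, satisfies
\[
\dist\Big(\int_\Gamma(X_1-X_2),\,2\pi\Z\Big)
\leq C\,|\Gamma|\,|\log d(\cC_1,\cC_2)|^{-\alpha\gamma/(1+\gamma)}.
\]
\end{thm}

Several ingredients have appeared before. The phases built from an immersion
and the amplitude \eqref{amplitude} were used by Ma \cite[Section 2]{Ma} for
uniqueness with $X=0$. Inverting Cauchy-Riemann operators through the Dirichlet
problem, the estimates behind Lemma \ref{oscillate} and Proposition
\ref{solutions}, and the use of a harmonic extension in Lemma \ref{match} all
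have their models in \cite{GT}. Haberman and Tataru \cite{HT} averaged over the
parameters of the special solutions in higher dimensions, and Tejero \cite{Te}
averaged Bukhgeim's formula over real frequencies and rotations. We have not
seen the Gaussian form of Lemma \ref{average} elsewhere. For plane domains and
$X=0$, see \cite{NS,BIY} for logarithmic stability and \cite{CW,Fe} for
uniqueness with potentials in $L^p$, $p>1$.

\section{Preliminaries on Riemann surfaces}

Lowering $p$ if necessary, we assume $2<p\leq3$, so that $\gamma=1-2/p$. Recall
that $W^{1,p}(M)$ is an algebra which embeds in $C^\gamma(M)$. The constants in
$\lesssim$ and $O(\cdot)$ depend only on $(M,g)$, $K$, $p$ and on the constants
implicit in the hypotheses of the statement at hand. In particular they do not
depend on the point $x_0$ or the frequency $\lambda$ introduced below.

\subsection{Cauchy-Riemann operators and their inverses}

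Every non-compact connected Riemann surface carries a holomorphic function
whose differential vanishes nowhere \cite{GN}. We attach open collars to $M$
and fix such a function $z$. It need not be injective, but it is a local
coordinate at every point. Thus $\del=\del/\del z$ and $\dbar=\del/\del\bar z$
are globally defined commuting vector fields, and $g=\rho\,|\dd z|^2$ with
$\rho$ smooth and positive. From now on distances, norms and integrals of
functions refer to the flat metric $|\dd z|^2$, while $\star$ is the Hodge star
of $g$. We have $\star\dd z=-\ii\,\dd z$ and $\star\dd\bar z=\ii\,\dd\bar z$,
and Stokes' formula reads
\begin{equation}\label{stokes}
\int_{\del M}(A\,\dd z+B\,\dd\bar z)=2\ii\int_M(\dbar A-\del B).
\end{equation}

Let $\cG$ be the inverse of $\del\dbar$ with zero Dirichlet condition. By
elliptic regularity it is bounded from $W^{k,s}(M)$ to $W^{k+2,s}(M)$ for
$k=0,1$ and $1<s<\infty$. Hence $T=\del\cG$ and $\bar T=\dbar\cG$ satisfy
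\begin{equation}\label{T}
\dbar T=\del\bar T=\mathrm{Id},\qquad
T,\bar T:W^{k,s}(M)\to W^{k+1,s}(M)\ \text{ boundedly}.
\end{equation}

\subsection{Phase functions and their Gaussian average}

For $x_0\in M$, $\lambda\in\C$ and $\tau\geq1$ put
\begin{gather*}
w=z-z(x_0),\qquad\Phi=\lambda w^2/2,\qquad
E=E_\lambda=\e^{\Phi-\bar\Phi}=\e^{\ii\im(\lambda w^2)},\\
\mu_\tau=(1+\tau|w|^2)^{-1/2}.
\end{gather*}
Let $\Sigma$ be either $M$ or $\del M$, and let $k=\dim\Sigma$. Then
\begin{equation}\label{mu}
\int_\Sigma\mu_\tau^p\lesssim\int_{\R^k}(1+\tau|y|^2)^{-p/2}\,\dd y
\lesssim\tau^{-k/2}.
\end{equation}
Indeed, $M$ is covered by finitely many sets on which $z$ is injective, and
$\del M$ by finitely many closed arcs on which $\re z$ or $\im z$ is a regular
parameter.

The function $w$ may have zeros other than $x_0$, and we suppress them with an
amplitude. Fix $r>0$ such that $\dist(x,y)\lesssim|z(x)-z(y)|$ whenever
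$\dist(x,y)\leq2r$. Let $\chi=\min\{1,(2-\dist(\cdot,x_0)/r)_+\}$. Since
$|w|\gtrsim1$ on the support of $\dbar\chi$, the function
\begin{equation}\label{amplitude}
f=\chi-w\,T(w^{-1}\dbar\chi)
\end{equation}
is well defined. By \eqref{T}, it is holomorphic,
$\|f\|_{W^{1,p}}\lesssim1$, and $f=\chi+O(|w|)$.

\begin{lem}[Averaging]\label{average}
Let $x_0\in\Sigma$, $\Lambda\geq1$ and $\|\sigma\|_{W^{1,p}(M)}\lesssim1$. If
\[
\Big|\int_\Sigma E_\lambda|f|^2\sigma\Big|\lesssim|\lambda|^{-2k/3}
\qquad\text{for all }\lambda\in\C\text{ with }0<|\lambda|\leq\Lambda,
\]
then $|\sigma(x_0)|\lesssim\Lambda^{-\gamma/4}$.
\end{lem}

\begin{proof}
Put $\tau=\Lambda^{1/2}$, and average over $\lambda\in\C$ with the probability
density $(\pi\tau^2)^{-1}\e^{-|\lambda|^2/\tau^2}$. By the formula for the
Fourier transform of a Gaussian, the mean of $E_\lambda$ is
\[
W=\e^{-\tau^2|w|^4/4}.
\]
The mean of $|\lambda|^{-2k/3}$ is $O(\tau^{-2k/3})$, because $2k/3<2$. The set
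$|\lambda|>\Lambda$ has probability $\e^{-\tau^2}$, and there the integral in
the hypothesis is $O(1)$. Therefore
\[
\Big|\int_\Sigma W|f|^2\sigma\Big|\lesssim\tau^{-2k/3}.
\]
As $f=\chi+O(|w|)$, and $\dist(\cdot,x_0)\lesssim|w|$ on the support of $\chi$,
we have $|f|^2\sigma=\chi^2\sigma(x_0)+O(|w|^\gamma)$ on all of $M$. Moreover
$W|w|^\gamma\lesssim\tau^{-\gamma/2}\mu_\tau^p$, so \eqref{mu} gives
\[
|\sigma(x_0)|\int_\Sigma W\chi^2\lesssim\tau^{-2k/3}+\tau^{-(k+\gamma)/2}.
\]
The points within distance $r\tau^{-1/2}$ of $x_0$ contribute
$\gtrsim\tau^{-k/2}$ to the integral on the left. Since $\gamma/2\leq k/6$, we
obtain $|\sigma(x_0)|\lesssim\tau^{-\gamma/2}$.
\end{proof}

\subsection{An oscillatory inverse of $\del$}

\begin{lem}\label{oscillate}
For $|\lambda|\geq1$ there is a linear operator $S_\lambda$ on $W^{1,p}(M)$, of
norm $O(1)$, such that $\del S_\lambda\varphi=E\varphi$ and
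\begin{equation}\label{osc}
\|S_\lambda\varphi\|_{L^p(M)}+\|S_\lambda\varphi\|_{L^1(\del M)}
+\Big|\int_ME\varphi\Big|\lesssim|\lambda|^{-2/3}\|\varphi\|_{W^{1,p}}.
\end{equation}
\end{lem}

\begin{proof}
Write $\tau=|\lambda|$, $\mu=\mu_\tau$ and $\kappa=(\tau/\lambda)\bar w\mu^2$.
Then
\[
\kappa\,\del E=(1-\mu^2)E,\qquad|\kappa|\leq\tau^{-1/2}\mu,\qquad
|\dd\kappa|\lesssim\mu^2,\qquad\|E\kappa\|_{C^1}\lesssim1.
\]
Define $S_\lambda\varphi=E\kappa\varphi+\bar TR$, where
\[
R=E\varphi-\del(E\kappa\varphi)
=E\big((\mu^2-\del\kappa)\varphi-\kappa\,\del\varphi\big).
\]
Clearly $\del S_\lambda\varphi=E\varphi$. If $\|\varphi\|_{W^{1,p}}=1$, then
\[
|R|\lesssim\mu\cdot(\mu+\tau^{-1/2}|\del\varphi|).
\]
In particular $\|R\|_{L^p}\lesssim1$, so
$\|S_\lambda\varphi\|_{W^{1,p}}\lesssim1$. By \eqref{mu}, each of the two
factors has $L^p$ norm $O(\tau^{-1/p})$. Hence
\[
\|\bar TR\|_{W^{1,p/2}}\lesssim\|R\|_{L^{p/2}}\lesssim\tau^{-2/p}
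\leq\tau^{-2/3}.
\]
As $p>2$, this norm controls those of $L^p(M)$ and $L^1(\del M)$. Again by
\eqref{mu}, $\|\kappa\|_{L^p(\Sigma)}\lesssim\tau^{-1/2-1/(2p)}\leq\tau^{-2/3}$
for both choices of $\Sigma$. This bounds the first two terms of \eqref{osc}.
The third is bounded by the second, by \eqref{stokes}.
\end{proof}

\section{Special solutions for systems}

For $\lambda\in\C$ and functions $P,V$ on $M$, consider the system
\begin{equation}\label{system}
\dbar m=\bar E_\lambda Pn,\qquad\del n=E_\lambda Vm.
\end{equation}

\begin{prop}\label{solutions}
Let $P,V,h$ be $O(1)$ in $W^{1,p}(M)$, with $h$ holomorphic. There is
$\lambda_0\lesssim1$ such that, for $|\lambda|\geq\lambda_0$, the system
\eqref{system} has the following two solutions, both $O(1)$ in $W^{1,p}(M)$.
\begin{enumerate}
\item A solution $(m,n)$ \emph{with leading term $(h,0)$}, meaning that
\begin{equation}\label{remainder}
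\|m-h\|_{W^{1,p}}+\|n\|_{L^p(M)}+\|n\|_{L^1(\del M)}\lesssim|\lambda|^{-2/3}.
\end{equation}
\item A solution $(m,n)$ \emph{with leading term $(0,\bar h)$}, meaning that
\eqref{remainder} holds with $(\bar n,\bar m)$ in place of $(m,n)$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{T} and \eqref{osc}, the operator $Am=T(\bar EP\,S_\lambda(Vm))$ has
norm $O(|\lambda|^{-2/3})$ on $W^{1,p}(M)$. For large $|\lambda|$ set
$m=(1-A)^{-1}h$ and $n=S_\lambda(Vm)$. These solve \eqref{system}, and the
bounds follow from the Neumann series and Lemma \ref{oscillate}. The second
solution is obtained from the first, because $(m,n)$ solves \eqref{system}
exactly when $(\bar n,\bar m)$ solves it with $(P,V)$ replaced by
$(\bar V,\bar P)$.
\end{proof}

\section{System reduction and a boundary estimate}

From now on we assume \eqref{apriori}, take a small $\eps>d(\cC_1,\cC_2)$, and
put $\ell=\log(1/\eps)$. It suffices to prove the theorems with $\ell$ in place
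of $|\log d(\cC_1,\cC_2)|$.

Write $X_j=\bar a_j\,\dd z+a_j\,\dd\bar z$, and let $D_j=\del+\ii\bar a_j$ and
$D_j'=\dbar+\ii a_j$. Then $\rho L_j=-2(D_jD_j'+D_j'D_j)+\rho q_j$ and
$2[D_j,D_j']=-\rho\star\dd X_j$. Hence
\begin{equation}\label{factor}
\tfrac14\rho L_j=-D_jD_j'+Q_j,\qquad Q_j=\tfrac14\rho\,(q_j-\star\dd X_j).
\end{equation}
By an \emph{integrating factor} we mean a function $F_j$ without zeros such that
\[
D_j'F_j=0,\qquad\|F_j\|_{W^{2,p}}+\|F_j^{-1}\|_{W^{2,p}}\lesssim1.
\]
One example is $F_j=\exp(-\ii Ta_j)$. Conjugating the equation gives
$D_j\bar F_j^{-1}=0$. Fix a smooth vector field $t$ on $M$ that restricts to
the positive unit tangent of $\del M$. Given $F_1$ and $F_2$, put
\[
P_j=|F_j|^{-2},\quad V_j=|F_j|^2Q_j,\quad\Theta=F_1/F_2,\quad
\beta=F_1\bar F_2\,(X_1-X_2)(t).
\]
All these functions are $O(1)$ in $W^{1,p}(M)$.

Below, $(m_1,n_1)$ and $(m_2,n_2)$ always denote solutions given by Proposition
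\ref{solutions}, for the data $(\lambda,P_1,V_1)$ and
$(-\lambda,P_2,\bar V_2)$ respectively. Thus
\begin{equation}\label{systems}
\begin{aligned}
\dbar m_1&=\bar EP_1n_1,&\qquad\del n_1&=EV_1m_1,\\
\del\bar m_2&=\bar EP_2\bar n_2,&\dbar\bar n_2&=EV_2\bar m_2.
\end{aligned}
\end{equation}
The Cauchy data are used only in the next lemma.

\begin{lem}\label{green}
There is $C_0>0$, depending only on $M$ and $z$, such that
\begin{equation}\label{boundary}
\Big|\,2\ii\int_{\del M}\big(\Theta m_1\bar n_2\,\dd z
+\bar\Theta^{-1}n_1\bar m_2\,\dd\bar z\big)
+\int_{\del M}E\beta m_1\bar m_2\,\Big|\lesssim\eps\,\e^{C_0|\lambda|}.
\end{equation}
\end{lem}

\begin{proof}
Set
\[
u_1=F_1\e^{\Phi}m_1,\quad v_1=\bar F_1^{-1}\e^{\bar\Phi}n_1,\quad
u_2=F_2\e^{-\Phi}m_2,\quad v_2=\bar F_2^{-1}\e^{-\bar\Phi}n_2.
\]
By \eqref{systems}, $D_j'u_j=v_j$, $D_1v_1=Q_1u_1$ and $D_2v_2=\bar Q_2u_2$. So
\eqref{factor} gives $L_1u_1=0$ and $L_{X_2,\bar q_2}u_2=0$. Also
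$\|u_1\|_{H^1}\|u_2\|_{H^1}\lesssim\e^{C_0|\lambda|}$ for a suitable $C_0$.

The linear functional
\[
B(\phi,\psi)=\int_{\del M}
\big(\psi\,\bar u_2-\phi\,\overline{\nabla^{X_2}_\nu u_2}\big)\,\dd s_g
\]
has norm $O(\|u_2\|_{H^1})$ on $H^{1/2}\times H^{-1/2}$, and it vanishes on
$\cC_2$ by Green's formula. By \eqref{distance},
\[
|B(\phi,\psi)|\lesssim\eps\,\|\phi\|_{H^{1/2}}\|u_2\|_{H^1}
\qquad\text{for }(\phi,\psi)\in\cC_1.
\]
(The case $\phi=0$ follows by continuity, since the vector space $\cC_1$ has
elements with $\phi\neq0$, for instance those coming from the leading term
$(1,0)$.) So $B$ is $O(\eps\,\e^{C_0|\lambda|})$ at the Cauchy data of $u_1$.

It remains to compute this value. The form
$\nabla_\nu^{X_j}u_j\,\dd s_g$ is the pullback to $\del M$ of
\[
\star\nabla^{X_j}u_j=2\ii v_j\,\dd\bar z-\ii\,\dd u_j+u_jX_j.
\]
Each term here lies in $L^2$ together with its exterior derivative, so each
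pullback is defined in $H^{-1/2}$. The value of $B$ is therefore
\[
\int_{\del M}\Big(2\ii\,(u_1\bar v_2\,\dd z+v_1\bar u_2\,\dd\bar z)
-\ii\,\dd(u_1\bar u_2)+u_1\bar u_2\,(X_1-X_2)\Big).
\]
The exact term integrates to zero, and the others give the expression in
\eqref{boundary}.
\end{proof}

\section{Estimates for the coefficients}

\subsection{Matching the integrating factors}

\begin{lem}\label{match}
If $\eps$ is small enough, the integrating factors can be chosen so that
$|\Theta-1|\lesssim\ell^{-2/9}$ on $\del M$.
\end{lem}

\begin{proof}
Start with $F_j=\exp(-\ii Ta_j)$, and let $H=\Theta-\cG\del\dbar\Theta$ be the
harmonic extension of $\Theta|_{\del M}$. Then $h=\overline{\dbar H}$ is
holomorphic and $\|h\|_{W^{1,p}}\lesssim1$. Apply \eqref{boundary} with any
$x_0$ and $\lambda=\ell/(2C_0)$, giving $(m_1,n_1)$ the leading term $(h,0)$
and $(m_2,n_2)$ the leading term $(0,1)$. The right side equals
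$\e^{-\ell/2}$, the two integrals containing $\bar m_2$ are $O(\ell^{-2/3})$,
and $m_1\bar n_2=h+O(\ell^{-2/3})$ uniformly. With \eqref{stokes} we get
\[
2\int_M|h|^2=\Big|\int_{\del M}Hh\,\dd z\Big|
=\Big|\int_{\del M}\Theta h\,\dd z\Big|\lesssim\ell^{-2/3}.
\]
As $h$ is bounded and $2<p\leq3$, it follows that
$\|h\|_{L^p}\lesssim\ell^{-2/9}$.

The function $G=H-T\bar h$ is holomorphic and $O(1)$ in $W^{2,p}$, and
\[
|G-\Theta|=|T\bar h|\lesssim\ell^{-2/9}\qquad\text{on }\del M.
\]
Now $\Theta=\exp(-\ii T(a_1-a_2))$ has a continuous logarithm, and
$|\Theta|\gtrsim1$. For large $\ell$ both properties pass to $G|_{\del M}$. By
the argument principle $G$ has no zeros in $M$, and the maximum principle for
$1/G$ gives $|G|\gtrsim1$. So $GF_2$ is again an integrating factor. Using it
in place of $F_2$ replaces $\Theta$ by $\Theta/G$.
\end{proof}

\subsection{The potential and the magnetic field}

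\begin{proof}[Proof of Theorem \ref{main}]
Fix the integrating factors of Lemma \ref{match}, and put $P=P_1-P_2$ and
$V=V_1-V_2$. Since $m_j$ and $n_j$ are uniformly bounded, replacing $\Theta$ by
$1$ in \eqref{boundary} costs only $O(\ell^{-2/9})$. By \eqref{systems},
\[
\dbar(m_1\bar n_2)-\del(n_1\bar m_2)=\bar EPn_1\bar n_2-EVm_1\bar m_2.
\]
Hence \eqref{stokes} gives, for all $x_0\in M$ and
$\lambda_0\leq|\lambda|\leq\ell^{1/3}$,
\begin{equation}\label{key}
\Big|\,4I+\int_{\del M}E\beta m_1\bar m_2\,\Big|\lesssim\ell^{-2/9},\qquad
I=\int_M\big(EVm_1\bar m_2-\bar EPn_1\bar n_2\big).
\end{equation}

Let $f$ be the amplitude \eqref{amplitude}. If both solutions have leading term
$(f,0)$, then \eqref{remainder} gives
\begin{equation}\label{products}
\|m_1\bar m_2-|f|^2\|_{W^{1,p}}\lesssim|\lambda|^{-2/3},\qquad
\|n_1\bar n_2\|_{L^1(M)}\lesssim|\lambda|^{-4/3}.
\end{equation}
Applying \eqref{osc} to $\varphi=V(m_1\bar m_2-|f|^2)$, we find
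\begin{equation}\label{IV}
I=\int_ME_\lambda|f|^2V+O(|\lambda|^{-4/3}).
\end{equation}
If both solutions have leading term $(0,\bar f)$, the roles of $m_j$ and $n_j$
are exchanged, and in the same way
\begin{equation}\label{IP}
I=-\int_ME_{-\lambda}|f|^2P+O(|\lambda|^{-4/3}).
\end{equation}
We now apply Lemma \ref{average}, first on $\del M$ and then on $M$. Its
hypothesis holds trivially for $|\lambda|\leq\lambda_0$.

\medskip\noindent\emph{On the boundary.}
Let $x_0\in\del M$ and use the leading terms $(f,0)$. By \eqref{IV} and
\eqref{osc}, $I=O(|\lambda|^{-2/3})$. So \eqref{key} and \eqref{products} give
\[
\Big|\int_{\del M}E_\lambda|f|^2\beta\Big|
\lesssim|\lambda|^{-2/3}+\ell^{-2/9}\lesssim|\lambda|^{-2/3},
\qquad\lambda_0\leq|\lambda|\leq\ell^{1/3}.
\]
Lemma \ref{average} with $k=1$ shows that $|\beta|\lesssim\ell^{-\gamma/12}$ on
$\del M$.

\medskip\noindent\emph{On the surface.}
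Let $x_0\in M$ be arbitrary. With this bound on $\beta$, \eqref{key} becomes
$|I|\lesssim\ell^{-\gamma/12}$, for either choice of leading terms. Hence
\eqref{IV} and \eqref{IP} give
\[
\Big|\int_ME_\lambda|f|^2V\Big|+\Big|\int_ME_\lambda|f|^2P\Big|
\lesssim|\lambda|^{-4/3},\qquad\lambda_0\leq|\lambda|\leq\ell^{\gamma/16}.
\]
Lemma \ref{average} with $k=2$ shows that
\begin{equation}\label{PV}
\|V_1-V_2\|_{L^\infty}+\|P_1-P_2\|_{L^\infty}
\lesssim\ell^{-\gamma^2/64}=\ell^{-\alpha}.
\end{equation}

Since $Q_j=P_jV_j$, it follows from \eqref{PV} and \eqref{factor} that
\[
\|(q_1-q_2)-\star\dd(X_1-X_2)\|_{L^\infty}\lesssim\ell^{-\alpha}.
\]
Reversing the orientation of $M$ changes neither $L_j$ nor $\cC_j$, but it
changes the sign of $\star$. So the same bound holds for
$(q_1-q_2)+\star\dd(X_1-X_2)$. Adding and subtracting gives \eqref{mainest}.
\end{proof}

\section{Estimate for the holonomy}

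\begin{proof}[Proof of Theorem \ref{holonomy}]
Keep the integrating factors of Lemma \ref{match}, and put
$\eta=\log|\Theta|=\frac12\log(P_2/P_1)$. Then
$\|\eta\|_{L^\infty}\lesssim\ell^{-\alpha}$ by \eqref{PV}, while
$\|\eta\|_{C^{1,\gamma}}\lesssim\|\eta\|_{W^{2,p}}\lesssim1$. Interpolation
gives $\|\dd\eta\|_{L^\infty}\lesssim\ell^{-\alpha\gamma/(1+\gamma)}$. Next,
\[
X_1-X_2=\star\dd\eta-\im(\dd\Theta/\Theta),
\]
because both sides are real 1-forms whose $\dd\bar z$ coefficient is
$a_1-a_2=\ii\,\dbar\Theta/\Theta$. The integral of $\im(\dd\Theta/\Theta)$ over
$\Gamma$ is $2\pi$ times the winding number of $\Theta\circ\Gamma$ about $0$.
The integral of $\star\dd\eta$ is $O(|\Gamma|\,\|\dd\eta\|_{L^\infty})$, and
the theorem follows.
\end{proof}

\end{document}
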